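\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage{hyperref}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Sharp Avoidance]{Sharp Avoidance for Noncompact Set-Theoretic Solutions of Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 53C21, 35D40.}

\begin{document}
\begin{abstract}
In a complete Riemannian manifold with Ricci curvature bounded below, two weak set flows that start a positive distance apart never meet. Neither flow has to be compact. For noncompact flows, this had been proved only in manifolds of bounded geometry. We also find how fast the initial gap $\delta(r)$ may close, and how fast a lower bound $-K(r)$ for Ricci curvature may deteriorate, as the distance $r$ to a base point tends to infinity. Under a mild side condition, the flows stay disjoint through time $T$ if $\int^\infty\delta e^{-TK}\,dr=\infty$. If the integral converges, they can collide before any given later time. This criterion is new even in Euclidean space, where no side condition is needed.
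\end{abstract}
\maketitle

\section{Introduction}

Two disjoint closed hypersurfaces that move by mean curvature cannot touch. Ilmanen \cite{I93,I94} used this fact to define a very weak kind of solution. A {\bf weak set flow} is, roughly, a family of closed sets that never runs into a smooth, compact mean curvature flow. Examples include smooth flows of properly embedded hypersurfaces, the level set flows of \cite{CGG,ES}, and the supports of codimension-one integral Brakke flows.

The basic question is whether weak set flows also avoid one another. Ilmanen showed that they do in Euclidean space when one of them is compact. Hershkovits and White \cite{HW} proved the same in Riemannian manifolds. They also showed that if the manifold is complete with $\Ric\ge\lambda$, and if one of the flows $Y$ and $Z$ is compact, then
\begin{equation}\label{monotone}
 t\mapsto e^{-\lambda t}\dist(Y(t),Z(t))\quad\text{is nondecreasing.}
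\end{equation}
White \cite{W} later removed the compactness hypothesis, but only in manifolds that have positive injectivity radius and bounds on the curvature tensor and on all of its derivatives.

Our first result (Theorem~\ref{avoidance}) is that \eqref{monotone} holds for {\bf all} weak set flows in {\bf every} complete manifold with $\Ric\ge\lambda$. The same is true for motion by mean curvature plus a vectorfield $X$ if $\Ric+\nabla X\ge\lambda$ (Theorem~\ref{X-theorem}). In contrast to \cite{HW}, we need no separate bounds on $\Ric$ and $\nabla X$.

One can then ask whether the two remaining hypotheses, positive distance and a lower Ricci bound, can be relaxed. Disjointness alone is not enough. As noted in \cite{W}, an example of Ilmanen \cite[7.3]{I92} shows that the plane curves $y=\pm1/(1+x^2)$ can instantly join up and cross the $x$-axis. Our second result locates the borderline. Let $r$ be the distance to a base point, let $\delta>0$ be a nonincreasing function on $[0,\infty)$, and let $K\ge0$ be a nondecreasing one. Suppose that
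\begin{equation}\label{hypotheses}
 \Ric\ge-K(r),\qquad \dist(y,Z(0))\ge\delta(r(y))\ \text{ for all $y\in Y(0)$}.
\end{equation}
We show (Theorem~\ref{test}) that the flows are disjoint throughout $[0,T]$ if
\begin{equation}\label{integral}
 \int_0^\infty\delta(r)\,e^{-TK(r)}\,dr=\infty,
\end{equation}
and (Theorem~\ref{sharp}) that if \eqref{integral} fails, they can collide before any given time $T'>T$. Thus in $\RR^n$, a gap of $1/(r\log r)$ prevents collisions, but a gap of $1/(r\log^2r)$ does not. And if $\Ric\ge-c\log(2+r)$, then flows that start a positive distance apart are disjoint through time $1/c$, but in general no longer.

Theorem~\ref{test} has a side condition: either the sectional curvature is bounded below, or $K(r)+\log(1/\delta(r))=o(r^2)$. Since \eqref{integral} already forces $K+\log(1/\delta)$ to be $O(\log r)$ along a sequence of radii, this excludes only very irregular $\delta$ and $K$. We do not know whether the side condition can be dropped.

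The proofs in \cite{I93,HW,W} place a hypersurface between the two flows and let it evolve. We work instead with the sum of the distances to the two flows. Each distance is a supersolution of a linear heat equation where it is positive; in Euclidean space this goes back to Evans, Soner, and Souganidis \cite{ESS}. From it we deduce that a collision cannot advance into a gap of width $\delta$ at a speed much greater than $1/\delta$, and that implies \eqref{monotone}. For the integral test, we must also show that wherever the flows have not yet come extremely close, the gap keeps roughly its original size. In Euclidean space, estimates of that type are given by Ilmanen's localized avoidance principle \cite[Appendix C]{CCMS} and, for smooth flows, by Colding and Minicozzi \cite{CM}. They use cutoff functions with Hessian bounds, which a Ricci bound does not provide. We use volume comparison instead, as was done for minimal graphs in \cite{CMMR}.

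Section~\ref{definitions} fixes notation and lists what we use from \cite{HW}. Sections~\ref{distance} and~\ref{gap} bound the speed of a collision, and Section~\ref{avoidance-section} deduces \eqref{monotone}. Section~\ref{improving} contains the second estimate, and Section~\ref{test-section} combines the two to prove the integral test. In Section~\ref{examples} we construct flows that collide. Section~\ref{transport} treats ambient vectorfields. The appendix proves a standard fact about sums of supersolutions.

\section{Basic Definitions}\label{definitions}

Throughout, $N$ is a smooth, complete, connected Riemannian manifold of dimension $n\ge2$, without boundary. We write $B(p,r)$ for a closed geodesic ball and $|A|$ for the volume of a set $A$. The distance to the empty set is $\infty$. Given a smooth vectorfield $X$, let
\[
 L=\Delta-X\cdot\nabla,\qquad \Ric^X(\xi,\xi)=\Ric(\xi,\xi)+\xi\cdot\nabla_\xi X.
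\]
At a point where a function $\psi$ has nonzero gradient, we let
\[
 \nu=\frac{\nabla\psi}{|\nabla\psi|},\qquad \Delta^\perp\psi=\Delta\psi-\nabla^2\psi(\nu,\nu).
\]

\begin{definition}[\cite{HW}]
Let $Z\subset N\times[0,\infty)$ be closed, and let $Z(t)=\{x:(x,t)\in Z\}$. We call $Z$ a {\bf weak $X$-flow} if it has the following property. Let $t\in[a,b]\mapsto\Omega(t)$, with $0\le a<b$, be a smooth family of smoothly bounded closed regions whose union is compact. If $\Omega(t)$ misses $Z(t)$ for $t<b$ and if $p\in\Omega(b)\cap Z(b)$, then $p\in\partial\Omega(b)$, and the outward normal velocity of $\partial\Omega$ at $(p,b)$ is at least the outward normal component of $\vec H+X$. When $X=0$, we call $Z$ a {\bf weak set flow}.
\end{definition}

If $Z$ is a weak $X$-flow and $t_0\ge0$, then so is $t\mapsto Z(t_0+t)$. We will use the following facts.

\begin{theorem}[\cite{HW}]\label{facts}
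Let $Z$ be a weak $X$-flow.
\begin{enumerate}[\upshape(i)]
\item\label{f1} Let $(p,b)\in Z$ with $b>0$. Suppose that $\psi$ is smooth near $(p,b)$, that $\psi(p,b)=0$, that $\nabla\psi(p,b)\ne0$, and that $\psi\ge0$ at all nearby points of $Z$ with $t\le b$. Then $\psi_t\le\Delta^\perp\psi-X\cdot\nabla\psi$ at $(p,b)$.
\item\label{f2} If $(p,b)\in Z$ with $b>0$, then $\dist(p,Z(t))=O(\sqrt{b-t})$ as $t\uparrow b$.
\item\label{f3} Let $X=0$. For $s>0$ and $\lambda\in\RR$, there is an $h=h(s,\lambda,n)>0$ with the following property. If $R>s$, if $\Ric\ge\lambda$ on $B(p,R)$, and if $\dist(p,Z(0))>R$, then $\dist(p,Z(t))>R-ht$ for $0\le t\le(R-s)/h$.
\item\label{f4} If $Z_1,Z_2,\dots$ are weak set flows, then so is the set of all subsequential limits of points $(x_j,t_j)\in Z_j$.
\end{enumerate}
\end{theorem}

In order, these are Theorem~8, Corollary~4, Theorem~5, and Remark~25 of \cite{HW}. For $X\ne0$, see \cite[\S11]{HW}.

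\begin{definition}
A smooth function $\varphi$ {\bf touches $F$ from below} at $(x_0,t_0)$ if $\varphi=F$ at that point and $\varphi\le F$ at all nearby points with $t\le t_0$. A continuous function $\rho$ on $N$ satisfies given differential inequalities {\bf in the support sense} at $x_0$ if there is a smooth function $\tilde\rho\ge\rho$ near $x_0$, with $\tilde\rho(x_0)=\rho(x_0)$, that satisfies them at $x_0$. The {\bf parabolic boundary} of $\overline\Omega\times[a,b]$ is $(\overline\Omega\times\{a\})\cup(\partial\Omega\times[a,b])$.
\end{definition}

For example, let $r=\dist(\cdot,o)$, and suppose that $\Ric\ge-K$ on $B(o,R)$ for a constant $K\ge0$. By Laplacian comparison (with Calabi's support functions at cut points), $\rho=\sqrt{1+r^2}$ satisfies
\begin{equation}\label{comparison}
 |\nabla\rho|\le1,\qquad \Delta\rho\le2n(1+\sqrt K)
\end{equation}
in the support sense on $B(o,R)$.

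\section{The Distance to a Weak Set Flow}\label{distance}

Let $Y$ be a weak $X$-flow, and let $u(x,t)=\dist(x,Y(t))$. Since $Y$ is closed and $N$ is complete, $u$ is lower semicontinuous. If $t_0>0$ and $u(x_0,t_0)<\infty$, then Theorem~\ref{facts}\eqref{f2}, applied at a point of $Y(t_0)$ nearest to $x_0$, gives
\begin{equation}\label{past}
 u(x,t)\le u(x_0,t_0)+O\big(\dist(x,x_0)+\sqrt{t_0-t}\,\big)
\end{equation}
as $(x,t)\to(x_0,t_0)$ with $t\le t_0$.

The next lemma is a Riemannian form of the heat inequality in \cite{ESS}. It is closely related to \cite[Lemma~10]{HW}.

\begin{lemma}\label{heat}
Suppose that $t_0>0$, that $0<u(x_0,t_0)<\infty$, and that $\Ric^X\ge\lambda$ on $B(x_0,u(x_0,t_0))$. If $\varphi$ touches $u$ from below at $(x_0,t_0)$, then at that point
\[
 |\nabla\varphi|=1,\qquad \nabla^2\varphi(\nu,\nu)\le0,\qquad \varphi_t-\Delta^\perp\varphi+X\cdot\nabla\varphi\ge\lambda u.
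\]
In particular, $(\partial_t-L)\varphi\ge\lambda u$.
\end{lemma}

\begin{proof}
Let $\ell=u(x_0,t_0)$, and let $\gamma$ be a unit-speed geodesic with $y_0:=\gamma(0)\in Y(t_0)$ and $\gamma(\ell)=x_0$. For $s$ slightly less than $\ell$, the function $s+\dist(\gamma(s),\cdot)$ is smooth near $x_0$, lies above $\varphi(\cdot,t_0)$, and agrees with it at $x_0$. Thus $\nabla\varphi=\gamma'(\ell)$. Since $\varphi(\gamma(s),t_0)\le s$ for $s$ near $\ell$, we also have $\nabla^2\varphi(\nu,\nu)\le0$.

Let $P_s$ be parallel transport along $\gamma$ from $y_0$ to $\gamma(s)$. For small $\xi\in T_{y_0}N$, let $\mathcal L(\xi)$ be the length of the curve $s\in[0,\ell]\mapsto\exp_{\gamma(s)}(P_s\xi)$. Define a smooth function $\psi$ near $(y_0,t_0)$ by
\[
 \psi(\exp_{y_0}\xi,t)=\mathcal L(\xi)-\varphi(\exp_{x_0}(P_\ell\xi),t).
\]
If $\exp_{y_0}\xi\in Y(t)$, then $u(\exp_{x_0}(P_\ell\xi),t)\le\mathcal L(\xi)$. Hence $\psi\ge0$ at the points of $Y$ near $(y_0,t_0)$ with $t\le t_0$, and $\psi(y_0,t_0)=0$. By the first and second variation formulas for length, at $(y_0,t_0)$ we have
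\[
 \nabla\psi=-\gamma'(0),\qquad \psi_t=-\varphi_t,\qquad \Delta^\perp\psi=-\int_0^\ell\Ric(\gamma',\gamma')\,ds-\Delta^\perp\varphi,
\]
where the derivatives of $\varphi$ are taken at $(x_0,t_0)$. Therefore, by Theorem~\ref{facts}\eqref{f1},
\begin{align*}
 \varphi_t-\Delta^\perp\varphi+X\cdot\nabla\varphi
 &\ge\int_0^\ell\Ric(\gamma',\gamma')\,ds+X\cdot\gamma'(\ell)-X\cdot\gamma'(0)\\
 &=\int_0^\ell\Ric^X(\gamma',\gamma')\,ds\ \ge\ \lambda\ell.\qedhere
\end{align*}
\end{proof}

\section{Bounds on the Gap Function}\label{gap}

Given weak $X$-flows $Y$ and $Z$, we let
\[
 u(x,t)=\dist(x,Y(t)),\qquad v(x,t)=\dist(x,Z(t)),\qquad g=u+v.
\]
We call $g$ the {\bf gap function}. Note that $g(\cdot,t)$ vanishes exactly on $Y(t)\cap Z(t)$, and that its infimum is $\dist(Y(t),Z(t))$.

By Lemma~\ref{heat}, $g$ is a supersolution away from $Y\cup Z$. But $g$ is constant along a shortest geodesic from $Y(t)$ to $Z(t)$, so adding a cutoff function pushes the minimum to an endpoint, where the lemma does not apply. To prevent that, we compose $u$ and $v$ with a convex function whose convexity is proportional to the cutoff.

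\begin{proposition}\label{front}
Let $\lambda\in\RR$, $\Lambda\ge0$, and $R,T,\sigma_0>0$. Let $\sigma(t)=\sigma_0e^{\lambda t}$, and let $\sigma_-$ and $\sigma_+$ be its minimum and maximum on $[0,T]$. Let $\rho:N\to[0,\infty)$ be continuous and proper. Suppose that
\begin{enumerate}[\upshape(i)]
\item $|\nabla\rho|\le1$ and $L\rho\le\Lambda$ in the support sense on $\{\rho\le R\}$,
\item $\Ric^X\ge\lambda$ at all points within distance $4\sigma_+$ of $\{\rho\le R\}$, and
\item $g(\cdot,0)\ge2\sigma_0$ on $\{\rho\le R\}$.
\end{enumerate}
Then $g\ge(2-3\eta)\sigma$ on $N\times[0,T]$, where
\[
 \eta(x,t)=2\exp\left(\frac{\rho(x)-R+Vt}{5\sigma_+}\right),\qquad V=\Lambda+2001\,\frac{\sigma_+}{\sigma_-^2}.
\]
\end{proposition}

\begin{proof}
For $z\in[-1,\infty]$ and $\eta>0$, let
\[
 f(z,\eta)=\frac{(1+\eta z)_+^3-1}{3\eta}+\frac\eta{12}
 =\begin{cases}
 z+\eta z^2+\frac13\eta^2z^3+\frac\eta{12}&\text{if $1+\eta z\ge0$,}\\[2pt]
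 f_0(\eta):=\frac\eta{12}-\frac1{3\eta}&\text{if $1+\eta z\le0$.}
 \end{cases}
\]
For finite $z$, this function is $C^2$ and is convex in $z$, and
\begin{equation}\label{f-facts}
 f_z=(1+\eta z)_+^2,\qquad f_\eta\ge\tfrac1{12},\qquad f\ge\max\{z+\tfrac\eta{12},\,f_0(\eta)\}.
\end{equation}
On $N\times[0,T]$, define the lower semicontinuous functions
\[
 z_1=\frac u\sigma-1,\qquad z_2=\frac v\sigma-1,\qquad F_i=f(z_i,\eta),\qquad G=F_1+F_2.
\]
It suffices to prove that $G>0$. Indeed, the conclusion is trivial where $\eta\ge1$ or $g\ge2\sigma$. Elsewhere $|z_i|\le1$, so $F_i\le z_i+\frac32\eta$, and $G>0$ gives $g/\sigma=2+z_1+z_2>2-3\eta$.

By \eqref{f-facts}, wherever $G\le0$ we have $\eta\le2$ (and thus $\rho\le R$) and $z_1+z_2<0$ (and thus $z_i<1$). Hence $\{G\le0\}$ is compact, and it contains no point with $t=0$. Suppose that it is nonempty, and let $(x_0,t_0)$ be a point in it with least $t_0$. By \eqref{past}, $G\ge0$ on $N\times[0,t_0]$, so $G(x_0,t_0)=0$.

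From now on we work near $(x_0,t_0)$, and we replace $\rho$ by its support function at $x_0$. This does not decrease $G$ or change $G(x_0,t_0)$. Now $\eta$ is smooth, and by the choice of $V$,
\begin{equation}\label{eta}
 |\nabla\eta|<\frac\eta{4\sigma},\qquad(\partial_t-L)\eta>\frac{400\,\eta}{\sigma^2}
\end{equation}
at $(x_0,t_0)$, and hence nearby.

{\bf Step 1}: {\it If $z_1$ or $z_2$ equals $-1$ at $(x_0,t_0)$, then $\eta(x_0,t_0)>1$.}

Suppose instead that $z_1=-1$ and $\eta\le1$ there. Then $F_1\le f(-1,1)=-\frac14$, so $F_2\ge\frac14>f(0,\eta)$, and so $0<z_2<1$. Move $x$ at unit speed from $x_0$ along a shortest geodesic to $Z(t_0)$. Then $z_2$ decreases at rate $1/\sigma$, and $z_1$ increases at most at that rate. Since $f_\eta\le\frac74$ when $|z|\le1$ and $\eta\le1$, the upper right derivative of $G(\cdot,t_0)$ at $x_0$ along the geodesic is at most
\[
 \frac{(1-\eta)^2-(1+\eta z_2)^2}\sigma+\frac72|\nabla\eta|\le-\frac\eta\sigma+\frac{7\eta}{8\sigma}<0.
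\]
This contradicts $G(\cdot,t_0)\ge0$, and Step~1 is proved.

By Step~1, lower semicontinuity, and \eqref{past}, there is a small cylinder $Q=B(x_0,s)\times[t_0-s,t_0]$, with $s<\min\{t_0,\sigma_+\}$, on which \eqref{eta} holds, $\eta\le3$, and $z_i\le2$, and on which $\eta>1$ wherever $z_1$ or $z_2$ equals $-1$.

{\bf Step 2}: {\it If $\varphi$ touches $F_1$ or $F_2$ from below at a point $(x_1,t_1)$ of $Q$ that is not in the parabolic boundary, then $(\partial_t-L)\varphi\ge\eta/\sigma^2$ there.}

By symmetry, we consider only $F_1$. Suppose first that $1+\eta z_1\le0$ at $(x_1,t_1)$. By \eqref{past},
\[
 \varphi-f_0(\eta)\le\frac{(1+\eta z_1)_+^3}{3\eta}=o\big(\dist(x,x_1)^2+t_1-t\big)\qquad(t\le t_1),
\]
and the left side vanishes at $(x_1,t_1)$. Thus $(\partial_t-L)\varphi\ge(\partial_t-L)f_0(\eta)$ there. Since $f_0'\ge\frac1{12}$ and $f_0''<0$, the assertion follows from \eqref{eta}.

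Now suppose that $1+\eta z_1>0$ at $(x_1,t_1)$. Then $u(x_1,t_1)>0$ by the choice of $Q$. Since $f_z>0$ there, we can write $\varphi=f(\zeta,\eta)$, where $\zeta$ is smooth and touches $z_1$ from below. Lemma~\ref{heat}, applied to $\sigma(1+\zeta)$, gives $|\nabla\zeta|=1/\sigma$ and $(\partial_t-L)\zeta\ge0$. Since $|\zeta|\le2$ and $\eta\le3$ at $(x_1,t_1)$,
\[
 f_{zz}=2\eta(1+\eta\zeta)\le14\eta,\qquad|f_{z\eta}|=2|\zeta|(1+\eta\zeta)\le28,\qquad|f_{\eta\eta}|=\tfrac23|\zeta|^3\le\tfrac{16}3.
\]
Therefore, by \eqref{f-facts} and \eqref{eta},
\begin{align*}
 (\partial_t-L)\varphi
 &\ge f_\eta(\partial_t-L)\eta-f_{zz}|\nabla\zeta|^2-2f_{z\eta}\nabla\zeta\cdot\nabla\eta-f_{\eta\eta}|\nabla\eta|^2\\
 &\ge\left(\frac{400}{12}-14-14-1\right)\frac\eta{\sigma^2}\ \ge\ \frac\eta{\sigma^2}.
\end{align*}
This proves Step~2.

Since $G\ge0$ on $Q$, Step~2 and Lemma~\ref{sum} imply that $G(x_0,t_0)>0$, a contradiction.
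\end{proof}

\section{The Avoidance Theorem}\label{avoidance-section}

In Sections~\ref{avoidance-section}--\ref{examples}, $X=0$.

\begin{theorem}\label{avoidance}
Suppose that $N$ is complete and that $\Ric\ge\lambda$. If $Y$ and $Z$ are any weak set flows in $N$, then $e^{-\lambda t}\dist(Y(t),Z(t))$ is a nondecreasing function of $t\in[0,\infty)$.
\end{theorem}

\begin{proof}
Suppose that $0<2\sigma_0\le\dist(Y(0),Z(0))$, and let $T>0$. By \eqref{comparison}, Proposition~\ref{front} applies with $\rho=\sqrt{1+r^2}$ for every $R$, and with $\Lambda$ independent of $R$. As $R\to\infty$, the function $\eta$ tends pointwise to $0$. Thus $g(\cdot,T)\ge2\sigma_0e^{\lambda T}$. It follows that
\[
 \dist(Y(T),Z(T))\ge e^{\lambda T}\dist(Y(0),Z(0)).
\]
The same argument applies with any starting time.
\end{proof}

\section{Improving a Lower Bound for the Gap}\label{improving}

In this section we show that a very poor lower bound for $g$ on a large ball implies a good one at the center. To do so, we fill the space between the flows with the level sets of a function $U$, and we estimate $\nabla U$. Following Evans and Spruck \cite{ES}, we use the regularized level set equation
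\begin{equation}\label{regularized}
 U_t=W\Div\left(\frac{\nabla U}W\right),\qquad W=\sqrt{\eps^2+|\nabla U|^2},\qquad 0<\eps\le1.
\end{equation}
It says that the graph $\Sigma(t)$ of $U/\eps$ moves by mean curvature in the product with $\RR$. The vertical component of the upward unit normal $\mathbf n$ is $\eps/W$. Since vertical translations are isometries, we have (as in \cite{EH})
\begin{equation}\label{jacobi}
 \left(\frac d{dt}-\Delta_\Sigma\right)\frac1W=\big(|\mathrm{II}|^2+\Ric(\mathbf n,\mathbf n)\big)\frac1W,
\end{equation}
where $d/dt$ is the derivative along the normal motion. On a closed manifold, \eqref{jacobi} bounds the gradient, so \eqref{regularized} has a smooth solution for all time from any smooth initial function. If the initial function takes values in $[0,1]$, then so does the solution.

For $\alpha>0$, let $\phi_\alpha(s)=(s/\alpha-1)_+^3$. The following barrier argument is of the kind used in \cite{ES}.

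\begin{lemma}\label{barrier}
Let $\Omega$ be a precompact open set, let $Q=\overline\Omega\times[a,b]$, and let $P$ be the parabolic boundary. Let $q:Q\to[0,\infty]$ be lower semicontinuous and satisfy \eqref{past} at each point of $Q\setminus P$ where it is finite. Suppose that
\begin{equation}\label{q-super}
 1\le|\nabla\varphi|\le A,\qquad\nabla^2\varphi(\nu,\nu)\le0,\qquad\varphi_t\ge\Delta^\perp\varphi
\end{equation}
whenever $\varphi$ touches $q$ from below at a point of $Q\setminus P$ where $\alpha<q<2\alpha$.

If $U:Q\to[0,1]$ is a smooth solution of \eqref{regularized}, if $m\ge0$, and if $U\le\phi_\alpha(q)+m$ on $P$, then
\[
 U\le\phi_\alpha(q)+m+\mu(t-a)\quad\text{on $Q$},
\]
where $\mu=\mu(\eps,\alpha,A)$ tends to $0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_\alpha$, and let
\[
 \mu=2A^2\sup_{\alpha<s<2\alpha}\frac{\eps^2\phi''(s)}{\eps^2+\phi'(s)^2}.
\]
Then $\mu>0$ and $\mu=O(\sqrt\eps)$. Suppose that $U-\phi(q)-\mu(t-a)$ has maximum $m'>m$. It is attained at a point of $Q\setminus P$, and $q<2\alpha$ there because $U\le1$.

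If $q\le\alpha$ at that point, then \eqref{past} implies (as in Step~2 above) that $\nabla U=0$, $\nabla^2U\le0$, and $U_t\ge\mu$. This contradicts \eqref{regularized}. If $q>\alpha$, then $\varphi=\phi^{-1}(U-\mu(t-a)-m')$ touches $q$ from below. By \eqref{q-super}, $U_t-\mu\ge\Delta^\perp U$, $\nabla^2U(\nu,\nu)\le A^2\phi''$, and $W^2\ge\eps^2+(\phi')^2$. Hence, by \eqref{regularized},
\[
 \mu\le U_t-\Delta^\perp U=\frac{\eps^2}{W^2}\nabla^2U(\nu,\nu)\le\frac\mu2,
\]
which is again a contradiction.
\end{proof}

\begin{proposition}\label{recovery}
For every $n$ and $T>0$, there is an $M<\infty$ with the following property. Let $Y$ and $Z$ be weak set flows in $N$, and let $b,K,\theta,w,D$ be numbers with
\[
 0<b\le T,\qquad K\ge0,\qquad0<100\,\theta\le w\le e^{-KT},\qquad D\ge10.
\]
Suppose that on $B(p,2D)$,
\[
 \Ric\ge-K,\qquad g(\cdot,0)\ge we^{KT},\qquad g(\cdot,t)\ge\theta\ \text{ for all $t\in[0,b]$}.
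\]
If $D^2\ge M\log(1/\theta)$, then $g(p,b)\ge w/100$.

If the sectional curvature of $N$ is at least $-\kappa$, where $\kappa\ge0$, then the hypothesis $D^2\ge M\log(1/\theta)$ can be replaced by $D>4+2n(3+\sqrt\kappa)T$.
\end{proposition}

\begin{proof}
Constants $C$ and $c$ in this proof depend only on $n$ and $T$. Note that $KT\le\log(1/\theta)$ and that $K\theta^2\le Kw^2\le1/T$.

{\bf Step 1}: {\it Construction of $U$.}
Let $\widetilde N$ be a closed Riemannian manifold that contains an isometric copy of a neighborhood of $B(p,2D)$. (Double a large compact domain.) Distances and balls will still be those of $N$. Write $b=J\tau$, where $\tau\le c\theta^2$ and $J\le C\theta^{-2}$ is an integer. The small constant $c$ is fixed in Step~2.

Let $d_0=we^{KT}\in[\theta,1]$, and let $d_j=\theta$ for $1\le j<J$. On $B(p,2D)$, the function $\min\{1,(3u(\cdot,j\tau)/d_j-1)_+\}$ is $0$ where $u\le d_j/3$, and it is $1$ where $v\le d_j/3$. Smoothing it and multiplying by a cutoff function gives a smooth $S_j:\widetilde N\to[0,1]$, supported in $B(p,D+6)$, such that $|\nabla S_j|\le C/\theta$ everywhere and such that, on $B(p,D+4)$,
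\[
 |\nabla S_j|\le\frac4{d_j},\qquad S_j=0\ \text{ where }u(\cdot,j\tau)\le\frac\theta4,\qquad S_j=1\ \text{ where }v(\cdot,j\tau)\le\frac\theta4.
\]
Let $\chi:\widetilde N\to[0,1]$ be smooth, with $\chi=0$ on $B(p,D)$, $\chi=1$ outside $B(p,D+1)$, and $|\nabla\chi|\le2$.

Let $U$ start from $S_0$ and evolve on $\widetilde N$ by \eqref{regularized}, except that at each time $j\tau$ with $1\le j<J$, we reset it to $(1-\chi)U+\chi S_j$. The resets do not affect $U$ on $B(p,D)$. Between resets, $\int_{\widetilde N}W$ is nonincreasing. A reset increases $W$ by at most $|\nabla S_j|+|\nabla\chi|$. Thus for all sufficiently small $\eps$,
\begin{equation}\label{area}
 \int_{\widetilde N}W\le\mathcal A:=C\theta^{-3}|B(p,D+6)|\qquad(0\le t\le b).
\end{equation}

{\bf Step 2}: {\it Let $\alpha=\theta/16$ and $\Omega=\{\dist(\cdot,p)<D+3\}$. As $\eps\to0$,}
\begin{equation}\label{pinned}
 U\le\phi_\alpha(e^{Kt}u)+o(1),\qquad1-U\le\phi_\alpha(e^{Kt}v)+o(1)
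\end{equation}
{\it uniformly on $\overline\Omega\times[0,b]$.}

The two inequalities are proved in the same way, so we prove only the first. Let $q=e^{Kt}u$. By Lemma~\ref{heat}, $q$ satisfies the hypotheses of Lemma~\ref{barrier} with $A=e^{KT}$. Wherever $\phi_\alpha(q)<1$, we have $u<\theta/8$. Hence $S_j\le\phi_\alpha(q(\cdot,j\tau))$ on $\overline\Omega$, so the inequality holds initially and is preserved by the resets. By Lemma~\ref{barrier} and induction on $j$, it suffices to prove the inequality on $\partial\Omega\times[j\tau,(j+1)\tau]$.

Let $(x_1,t_1)$ be a point of that set. We may assume that $u(x_1,t_1)<\theta/8$. Apply Theorem~\ref{facts}\eqref{f3} after dilating by $1/\theta$, with $s=1/8$, $R=3/16$, and $\lambda=-1/T$. If $c$ is small, it shows that $u(x_1,j\tau)\le3\theta/16$. Therefore $U(\cdot,j\tau)=S_j=0$ on $B(x_1,\theta/16)$. On $B(x_1,\theta/16)\times[j\tau,(j+1)\tau]$, let
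\[
 q'(x,t)=\dist(x,x_1)+\frac\theta{64}\cdot\frac{t-j\tau}\tau,\qquad\alpha'=\frac\theta{32}.
\]
Suppose that $\varphi$ touches $q'$ from below at a point where $q'>\alpha'$. Then $\dist(x,x_1)>\theta/64$ there, so $|\nabla\varphi|=1$, $\nabla^2\varphi(\nu,\nu)\le0$, and, by Laplacian comparison, $\Delta^\perp\varphi\le C/\theta$. Also $\varphi_t\ge1/(64c\theta)$. Thus \eqref{q-super} holds if $c$ is small. Since $U\le\phi_{\alpha'}(q')$ on the parabolic boundary and $q'(x_1,t_1)<\alpha'$, Lemma~\ref{barrier} gives $U(x_1,t_1)\le\tau\mu(\eps,\alpha',1)$. This proves \eqref{pinned}.

Fix $\eps$ so small that \eqref{area} holds and the errors in \eqref{pinned} are at most $\frac14$.

{\bf Step 3}: {\it A small gap forces a large gradient.}
Suppose that $g(p,b)<w/100$. Let $A_1$ and $A_2$ be the balls of radius $\beta=\theta^2/16$ about points of $Y(b)$ and $Z(b)$ nearest to $p$. Since $e^{KT}\beta\le\alpha$, we have $U(\cdot,b)\le\frac14$ on $A_1$ and $U(\cdot,b)\ge\frac34$ on $A_2$. Let
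\[
 \omega=\big(|\nabla U(\cdot,b)|-10/w\big)_+.
\]
A shortest geodesic $\gamma$ from a point of $A_1$ to a point of $A_2$ has length at most $w/50$ and lies in $B(p,1)$. Thus
\begin{equation}\label{large}
 \int_\gamma\omega\ge\frac12-\frac15>\frac14.
\end{equation}

{\bf Step 4}: {\it The gradient estimate.}
By \eqref{jacobi}, the function
\[
 \psi=1-\frac{5e^{Kt}}{d_0W}
\]
satisfies $(d/dt-\Delta_\Sigma)\psi\le0$ over $B(p,D)$. Also $\psi<1$, and $\psi\le0$ on $B(p,D)$ at time $0$. At time $b$, we have $\psi\ge\frac12$ wherever $\omega>0$. In particular, $\omega\le4\psi_+^2W$.

Suppose first that the sectional curvature is at least $-\kappa$ and that $D>4+2n(3+\sqrt\kappa)T$. By Hessian comparison, $\rho=(1+\dist(\cdot,p)^2)^{1/2}$ satisfies $\nabla^2\rho\le2+\sqrt\kappa$ in the support sense. Thus $(d/dt-\Delta_\Sigma)\rho\ge-n(2+\sqrt\kappa)$ in that sense, and the maximum principle gives
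\[
 \psi\le\frac{\rho+n(3+\sqrt\kappa)t}D\quad\text{on $B(p,D)\times[0,b]$}.
\]
Hence $\psi<\frac12$ and $\omega=0$ on $B(p,1)$, contradicting \eqref{large}.

Now suppose instead that $D^2\ge M\log(1/\theta)$. In particular, $D^2\ge M$. We use an exponential weight, as in the Davies--Gaffney estimate \cite{D}. Let
\[
 k=\frac D{8T},\qquad\zeta=e^{-k^2t}\big(e^{-k\dist(\cdot,p)}-e^{-kD}\big)_+,\qquad E(t)=\int\psi_+^2\zeta^2\,W\,dx.
\]
The measure $W\,dx$ is $\eps$ times the area measure of $\Sigma(t)$. Thus
\begin{align*}
 E'&\le\int\Big(2\zeta^2\psi_+\Delta_\Sigma\psi+\psi_+^2\big(2\zeta\zeta_t+2\zeta\nabla\zeta\cdot\vec H-\zeta^2|\vec H|^2\big)\Big)W\,dx\\
 &\le\int\psi_+^2\big(2|\nabla^\Sigma\zeta|^2+2\zeta\zeta_t+(\nabla\zeta\cdot\mathbf n)^2\big)W\,dx\\
 &\le2\int\psi_+^2\big(|\nabla\zeta|^2+\zeta\zeta_t\big)W\,dx,
\end{align*}
where we integrated by parts and completed two squares. (The computation is valid for Lipschitz $\zeta$ by approximation.) Almost everywhere, $|\nabla\zeta|^2+\zeta\zeta_t\le2k^2e^{-2k^2t-kD}$. Since $E(0)=0$ and the resets do not change $E$, it follows from \eqref{area} that $E(b)\le2e^{-kD}\mathcal A$. If $M$ is large, then on $B(p,1)$,
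\[
 \zeta^2\ge\tfrac14e^{-2k^2T-2k}\ge\tfrac14e^{-kD/2}.
\]
Therefore
\begin{equation}\label{small}
 \int_{B(p,1)}\omega\le32\,e^{-D^2/(16T)}\mathcal A.
\end{equation}

The segment inequality of Cheeger and Colding \cite[Theorem~2.11]{CC} states that if $\Ric\ge-K$ on $B(p,4s)$, if $A_1,A_2\subset B(p,s)$, and if $\omega\ge0$, then
\[
 \int_{A_1\times A_2}\int_{\gamma_{xy}}\omega\ \le\ C(n,Ks^2)\,s\,(|A_1|+|A_2|)\int_{B(p,2s)}\omega,
\]
where $\gamma_{xy}$ is a shortest geodesic from $x$ to $y$. Taking $s=w/50$ and using \eqref{large}, we get
\[
 \min_i|A_i|\le C\int_{B(p,1)}\omega.
\]
On the other hand, the Bishop--Gromov inequality about the center of $A_i$, with radii $\beta$ and $D+7$, gives $|B(p,D+6)|\le(2D/\beta)^ne^{2nD\sqrt K}|A_i|$. Combining these two inequalities with \eqref{area} and \eqref{small} yields
\[
 1\le C\,\theta^{-2n-3}D^n\exp\left(2nD\sqrt K-\frac{D^2}{16T}\right).
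\]
Since $KT\le\log(1/\theta)\le D^2/M$ and $D^2\ge M$, this is impossible if $M$ is large.
\end{proof}

\section{The Integral Test}\label{test-section}

In this section and the next, $\delta:[0,\infty)\to(0,\infty)$ is nonincreasing, $K:[0,\infty)\to[0,\infty)$ is nondecreasing, and $T>0$.

\begin{theorem}\label{test}
Let $N$ be complete, let $o\in N$, and let $r=\dist(\cdot,o)$. Let $Y$ and $Z$ be weak set flows in $N$ such that \eqref{hypotheses} holds. Assume that either
\begin{enumerate}[\upshape(a)]
\item $K(s)+\log(1/\delta(s))=o(s^2)$ as $s\to\infty$, or
\item the sectional curvature of $N$ is bounded below.
\end{enumerate}
If $\int_0^\infty\delta(s)e^{-TK(s)}\,ds=\infty$, then $Y(t)\cap Z(t)=\emptyset$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
After multiplying $\delta$ by a small constant, we may assume that $\delta\le1$. For $k\ge0$, let
\[
 K_k=K(2^{k+2}),\qquad w_k=\min\{2^{-k},\ \delta(2^{k+2})e^{-TK_k}\}.
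\]
The sequence $w_k$ is nonincreasing, $TK_k\le\log(1/w_k)$, and
\begin{equation}\label{diverge}
 \sum_k2^kw_k=\infty.
\end{equation}
(This is clear if $w_k=2^{-k}$ infinitely often. Otherwise it follows from the divergence of the integral.) If $x\in B(o,2^{k+1})$ and $g(x,0)<1$, then a point $y\in Y(0)$ nearest to $x$ has $r(y)\le2^{k+2}$, and $g(x,0)\ge\dist(y,Z(0))$. Thus
\begin{equation}\label{initial}
 g(\cdot,0)\ge w_ke^{TK_k}\quad\text{and}\quad\Ric\ge-K_k\qquad\text{on $B(o,2^{k+1})$}.
\end{equation}

Divide $[2^{k-1},2^k]$ into $\lceil2^{k-1}w_k^{1/2}\rceil$ intervals of equal length $s_k$. Then
\[
 \tfrac12\min\{2^{k-1},w_k^{-1/2}\}\le s_k\le w_k^{-1/2}.
\]
Hence $s_k\to\infty$, and in case (a), $\log(1/w_k)=o(s_k^2)$. Let $\tau_k=10^{-7}w_ks_k$, and note that $K_k\tau_k\to0$.

For $R\in(2^{k-1},2^k]$ and $t\in[0,T]$, let $\mathcal P(R,t)$ be the statement that
\[
 g\ge w_k/100\quad\text{on $B(o,R)\times[0,t]$}.
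\]
We claim that if $k$ is sufficiently large and $2^{k-1}+s_k\le R\le2^k$, then
\begin{equation}\label{step}
 \mathcal P(R,t)\implies\mathcal P\big(R-s_k,\ \min\{T,t+\tau_k\}\big).
\end{equation}

Assume $\mathcal P(R,t)$. We first apply Proposition~\ref{front} on the time interval $[t,t+\tau_k]$, with
\[
 \rho=\sqrt{1+r^2},\qquad\lambda=-K_k,\qquad\Lambda=2n(1+\sqrt{K_k}),\qquad\sigma_0=w_k/200.
\]
For large $k$, we have $\sigma_+=\sigma_0\le2\sigma_-$ and $V\le2\cdot10^6/w_k$, so $V\tau_k\le s_k/5$. On $B(o,R-s_k/2)$, we then have $\rho-R+V\tau_k\le-1$, so that $\eta<\frac13$ and $g\ge\sigma_-$. Together with $\mathcal P(R,t)$, this gives
\[
 g\ge\theta:=w_k/400\quad\text{on $B(o,R-s_k/2)\times[0,t+\tau_k]$}.
\]
Now let $j\in\{k-1,k\}$ be the integer with $R-s_k\in(2^{j-1},2^j]$. Let $p\in B(o,R-s_k)$, let $0<b\le\min\{T,t+\tau_k\}$, and let $D=s_k/4$. Then
\[
 B(p,2D)\subset B(o,R-s_k/2)\subset B(o,2^{j+1}).
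\]
By \eqref{initial}, Proposition~\ref{recovery} applies with $w=w_j$ and $K=K_j$. (For large $k$, its first hypothesis on $D$ holds in case (a), and its second holds in case (b).) Hence $g(p,b)\ge w_j/100$. For $b=0$, the same bound follows from \eqref{initial}. This proves \eqref{step}.

By \eqref{initial}, $\mathcal P(2^m,0)$ holds for every $m$. For large $k$ and for $m>k$, repeated use of \eqref{step} therefore gives $\mathcal P(2^k,t)$ with
\[
 t=\min\Big\{T,\ 10^{-7}\sum_{i=k+1}^m2^{i-1}w_i\Big\}.
\]
By \eqref{diverge}, we can choose $m$ so that $t=T$. Thus $g>0$ on $B(o,2^k)\times[0,T]$ for all large $k$.
\end{proof}

\section{Flows That Collide}\label{examples}

The following construction elaborates on Ilmanen's cusp \cite[7.3]{I92}.

\begin{theorem}\label{sharp}
Suppose that $\int_0^\infty\delta(s)e^{-TK(s)}\,ds<\infty$. For every $T'>T$ and $n\ge2$, there are a complete $n$-manifold $N$, a base point $o$, and weak set flows $Y$ and $Z$ such that \eqref{hypotheses} holds and such that $Y(t)\cap Z(t)\ne\emptyset$ for some $t<T'$. If $K$ is bounded, we can take $N=\RR^n$.
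\end{theorem}

\begin{proof}
We give the construction for $n=2$. For $n>2$, take the product of the surface and of all the curves with $\RR^{n-2}$.

Let $b=\delta(0)+1$, let $a>b+2$ be large, and let $m(x)=\max\{a,|x|\}$. Let $\phi$ and $\kappa$ be the convolutions of $\delta(m(x)-b)$ and $K(m(x)-b)$ with an even mollifier supported in $[-1,1]$. Both are even, $\kappa$ is nondecreasing in $|x|$, and
\[
 \delta(m-b+1)\le\phi\le\delta(m-b-1),\qquad K(m-b-1)\le\kappa\le K(m).
\]
Since $\delta e^{-TK}$ is monotone and integrable,
\begin{equation}\label{thin}
 \int_\RR\phi\,e^{-T\kappa}\,dx\to0\quad\text{as $a\to\infty$}.
\end{equation}
If $K$ is bounded, we take $\kappa=0$ instead. In that case $\delta$ is integrable, so \eqref{thin} still holds.

Let $\xi:\RR\to[0,1]$ be smooth and even, equal to $1$ on $[-b,b]$, and supported in $[-b-1,b+1]$. Let $N$ be $\RR^2$ with the metric $f^2dx^2+dy^2$, where
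\[
 f_{yy}=\kappa(x)\xi(y)f,\qquad f(x,0)=1,\qquad f_y(x,0)=0.
\]
Since $f\ge1$, distances in $N$ are at least Euclidean distances, and $N$ is complete. Its curvature is $-\kappa\xi$. The $x$-axis and the vertical lines are geodesics, and the strip $\{|y|\le b\}$ is convex. Let $o=(0,a+b+1)$. Where $|y|\le b+1$, we have $r\ge m(x)$. Hence $\Ric\ge-K(r)$ on $N$.

Let $Y(t)$ be the $x$-axis for all $t$, and let $\Gamma=\{|y|=\phi(x)\}$. If $|x'-x|\le b-1$, then $\phi(x')\ge\delta(m(x))$. Thus
\begin{equation}\label{apart}
 \dist((x,0),\Gamma)\ge\delta(m(x))\ge\delta(r(x,0)).
\end{equation}

Let $\Gamma_j$ be a smooth simple closed curve in $\{|y|\le\phi(x)\}$ that agrees with $\Gamma$ where $|x|\le j$, that is symmetric about both axes, and that meets each vertical line at most twice. Let it move by curvature, and let $A(t)$ be the area of the enclosed region $\Omega(t)$. By the Gauss--Bonnet theorem, $A'\le-2\pi$, so the flow exists only for a finite time $T_j$. By Grayson's theorem \cite{G}, the curve then shrinks to a point, which by symmetry is the origin. Until then it stays in the strip $\{|y|\le b\}$. Since intersection numbers do not increase \cite{A}, it continues to meet each vertical line at most twice.

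Orient the upper half of $\Gamma_j(t)$ from left to right, and let $\vartheta$ be the angle from $\partial_x$ to its tangent vector. Then $\vartheta$ goes from $\pi/2$ to $-\pi/2$ and stays between those values. The inward curvature $k$ satisfies $k\,ds=f_y\,dx-d\vartheta$. Fix $S\in(T,T')$, and for $t\le S$ let $\chi=e^{-(S-t)\kappa(x)}$. With line integrals taken over the upper half,
\[
 2\int\chi f_y\,dx=\int_{\Omega(t)}\chi\kappa\,dA=\int_{\Omega(t)}\chi_t\,dA.
\]
Therefore
\[
 \frac d{dt}\int_{\Omega(t)}\chi\,dA=2\int\chi\,d\vartheta\le-2\int\vartheta\,\chi_x\,dx\le\pi\int_\RR|\chi_x|\,dx\le2\pi e^{-(S-t)\kappa(0)}.
\]
In the strip, $f\le e^{b\sqrt\kappa}\le Ce^{(S-T)\kappa}$, where $C$ does not depend on $a$. Thus if $K$ is unbounded and $T_j>S$, then
\[
 A(S)\le2C\int_\RR\phi\,e^{-T\kappa}\,dx+\frac{2\pi}{\kappa(0)}.
\]
If $K$ is bounded, we simply use $A(S)\le A(0)\le2\int\phi\,dx$. In both cases, the bound is independent of $j$ and tends to $0$ as $a\to\infty$. Since $A'\le-2\pi$, we can fix $a$ so that $\sup_jT_j<T'$.

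Stop the flow of $\Gamma_j$ at a time when it lies within distance $1/j$ of the origin, and let it be empty afterward. The result is a weak set flow $Z_j$. Let $Z$ be the weak set flow given by Theorem~\ref{facts}\eqref{f4}. By Theorem~\ref{facts}\eqref{f3}, $Z(0)\subset\Gamma$, so \eqref{hypotheses} follows from \eqref{apart}. But for some $t<T'$, the origin lies in $Z(t)$, and it also lies in $Y(t)$.
\end{proof}

Theorems~\ref{test} and~\ref{sharp} have the following special cases.

\begin{corollary}
\begin{enumerate}[\upshape(i)]
\item In $\RR^n$, the condition that $\dist(y,Z(0))\ge\delta(|y|)$ for all $y\in Y(0)$ forces weak set flows $Y$ and $Z$ to be disjoint for all time if $\int_0^\infty\delta=\infty$. If $\int_0^\infty\delta<\infty$, it does not force them to be disjoint on any time interval of positive length.
\item Let $c>0$. If $N$ is complete, if $\Ric\ge-c\log(2+r)$, and if $\dist(Y(0),Z(0))>0$, then $Y(t)$ and $Z(t)$ are disjoint for $0\le t\le1/c$. This becomes false if $1/c$ is replaced by any larger number.
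\end{enumerate}
\end{corollary}

\section{Flows with a Transport Term}\label{transport}

In \cite[Theorem~30]{HW}, the following theorem is proved under the further assumptions that $Y(0)$ is compact, that $\Ric$ is bounded below, and that $|\nabla X|$ is bounded.

\begin{theorem}\label{X-theorem}
Suppose that $N$ is complete and that $X$ is a smooth vectorfield with $\Ric^X\ge\lambda$. If $Y$ and $Z$ are any weak $X$-flows in $N$, then $e^{-\lambda t}\dist(Y(t),Z(t))$ is a nondecreasing function of $t\in[0,\infty)$.
\end{theorem}

\begin{proof}
Let $r=\dist(\cdot,o)$ and $\rho=\frac12\log(1+r^2)$. It suffices to find a $\Lambda$ such that $|\nabla\rho|\le1$ and $L\rho\le\Lambda$ in the support sense on all of $N$, since the proof of Theorem~\ref{avoidance} then applies.

Choose $s_0\in(0,1)$ so that the injectivity radius exceeds $2s_0$ on $B(o,1)$. Then $\rho$ is smooth near $B(o,2s_0)$, so we need only consider points $x$ with $r(x)>2s_0$. Let $\gamma$ be a shortest unit-speed geodesic from $o$ to $x$, and let $\tilde r=s_0+\dist(\gamma(s_0),\cdot)$. Then $\tilde r\ge r$, with equality at $x$, and $\tilde r$ is smooth near $\gamma(s)$ for $s_0<s\le r(x)$. By the Bochner formula,
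\[
 \frac d{ds}(L\tilde r)(\gamma(s))=-|\nabla^2\tilde r|^2-\Ric^X(\gamma',\gamma')\le-\lambda.
\]
By compactness, $(L\tilde r)(\gamma(2s_0))\le C$ for some $C>0$ independent of $\gamma$. Thus $L\tilde r(x)\le C+|\lambda|r(x)$. Hence $\tilde\rho=\frac12\log(1+\tilde r^2)$ is a support function at $x$ with $|\nabla\tilde\rho|\le1$ and $L\tilde\rho\le C+|\lambda|+1$.
\end{proof}

\appendix
\renewcommand{\thetheorem}{\thesection\arabic{theorem}}
\setcounter{theorem}{0}
\section{}

\begin{lemma}\label{sum}
Let $Q=B\times[a,b]$, where $B$ is a small closed geodesic ball, and let $P$ be the parabolic boundary. Let $F_1,F_2:Q\to\RR$ be lower semicontinuous, and let $c>0$. Suppose that $(\partial_t-L)\varphi\ge c$ whenever $\varphi$ touches $F_1$ or $F_2$ from below at a point of $Q\setminus P$. If $F_1+F_2\ge0$ on $P$, then $F_1+F_2>0$ on $Q\setminus P$.
\end{lemma}

\begin{proof}
On $P$, the upper semicontinuous function $-F_2$ lies below the lower semicontinuous function $F_1$. By Hahn's insertion theorem, there is a continuous function $h$ on $P$ with $-F_2\le h\le F_1$. Extend $h$ to $Q$ by solving $(\partial_t-L)h=0$. Let $\beta$ solve $(\partial_t-L)\beta=c/2$ with $\beta=0$ on $P$. Both functions are continuous on $Q$ and smooth on $Q\setminus P$, and $\beta>0$ on $Q\setminus P$.

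If $F_1-h-\beta$ had a negative minimum, then $h+\beta$ plus a constant would touch $F_1$ from below at a point of $Q\setminus P$, contrary to hypothesis. Thus $F_1\ge h+\beta$. In the same way, $F_2\ge-h$. Hence $F_1+F_2\ge\beta$.
\end{proof}

\end{document}
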